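\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
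\DeclareMathOperator{\supp}{supp}

\title{A short proof of the mesoscopic central limit theorem\\
for correlated random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Lee showed that mesoscopic linear eigenvalue statistics in the bulk
of correlated random matrices are asymptotically Gaussian with a universal variance.
We give a short proof of their theorem, for all its scales and both symmetry classes,
with a polynomial rate for the characteristic function. The only random matrix input
is the single-resolvent local law. Two-resolvent local laws and the analysis of the
variance kernel are replaced by one interpolation, which subtracts a small GOE or GUE
component while the spectral parameter moves away from the real axis.
\end{abstract}

{\scriptsize
\noindent 2020 Mathematics Subject Classification: 60B20, 15B52.\par
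\noindent Keywords and phrases: linear eigenvalue statistics, correlated entries,
local law, method of characteristics.\par}

\section{Introduction}

Let $H$ be a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) random matrix
of size $N$, let $E_0$ be an energy in the bulk of its spectrum, and let $g$ be a real
function of compact support. For $N^{-1}\ll\eta_0\ll1$ the linear statistic
\begin{equation}\label{eq:f}
 \Tr f(H),\qquad f(x)\coloneqq g\Big(\frac{x-E_0}{\eta_0}\Big),
\end{equation}
involves about $N\eta_0$ eigenvalues, yet its fluctuation is of order one. For many
ensembles this fluctuation is asymptotically Gaussian, with variance
\begin{equation}\label{eq:V}
 V\coloneqq\frac{1}{2\beta\pi^2}\|g\|_{\dot H^{1/2}}^2
 =\frac{1}{2\beta\pi^2}\iint_{\R^2}\frac{(g(x)-g(y))^2}{(x-y)^2}\dd x\dd y .
\end{equation}

Erd\H{o}s and Lee \cite{EL26} proved this for matrices with a general expectation and
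a general summable correlation structure. They expand the characteristic function of
\eqref{eq:f} at the given matrix $H$, so the covariance tensor of $H$ appears in the
leading term, between two resolvents. They evaluate that term with the two-resolvent
local law of \cite{EHR26}. The result is the trace of an operator on
$\mathbb{C}^{N\times N}$ that involves the inverse of the two-body stability operator,
and \eqref{eq:V} is then extracted from its singularity.

In the proof given here the covariance tensor never enters the leading term. We
construct an explicit path $H_t$, with $H_0=H$, along which the covariance decreases by
exactly $t$ times that of the GOE or GUE. Up to cumulants of order three and higher,
this path solves the backward heat equation. At the same time we write the statistic as
a line integral of the resolvent, and we translate the line with the constant velocity
$\fm$, the value at $E_0$ of the Stieltjes transform of the density of states. Three
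things happen.

First, the drift of the statistic is essentially the square
$(\langle G\rangle-\fm)^2$, where $\langle G\rangle$ is the normalized trace of the
resolvent, and its fluctuation is negligible by the local law. Second, the rate at
which the variance is lost involves only traces $\langle G(z)G(w)\rangle$ with no
matrix between the resolvents, and the resolvent identity reduces these to single
resolvents. Third, the fluctuation has disappeared once $t\gg\eta_0$, while the third
cumulants contribute only about $\sqrt t$ up to time $t$. Stopping at $t=\eta_0^{2/3}$,
we obtain the theorem from one scalar differential equation. The model enters the main
term of this equation only through the number $\Im\fm$, which drops out upon integration
in time.

We quote two published results, and both are also inputs of \cite{EL26}: the
single-resolvent local law, and the basic one-body bounds for the matrix Dyson
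equation. We use no multi-resolvent local law, two-body stability estimate or
stochastic calculus, and no result proved in \cite{EL26}.

\subsection{Results}

Let $\cH$ be the real vector space of real symmetric ($\beta=1$) or complex Hermitian
($\beta=2$) matrices of size $N$. We consider $H=A+W$, where $A\in\cH$ is deterministic
and $W\in\cH$ is random and centered. For index pairs $\alpha_i\in[N]^2$, let
$\kappa(\alpha_1,\dots,\alpha_k)$ be the joint cumulant of
$\sqrt NW_{\alpha_1},\dots,\sqrt NW_{\alpha_k}$. If $\beta=2$, conditions on $\kappa$ are
imposed for every choice of real or imaginary part in each argument. Our hypotheses are
those of the local law in \cite{EHR25}. The constants in them are independent of $N$
and are called the model parameters.

\begin{assumption}[Expectation and moments]\label{ass:mom}
We have $\|A\|\le C_A$, and $\E|\sqrt NW_\alpha|^p\le\nu_p$ for all $\alpha$ and all
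$p\in\mathbb{N}$.
\end{assumption}

\begin{assumption}[Correlations]\label{ass:cor}\leavevmode
\begin{enumerate}
\item[(i)] For each $k\ge2$, the $N^2\times N^2$ matrix with $(\alpha_1,\alpha_2)$ entry
$\sum_{\alpha_3,\dots,\alpha_k}|\kappa(\alpha_1,\dots,\alpha_k)|$ has operator norm at
most $C_k$.
\item[(ii)] The second cumulant can be split as $\kappa_c+\kappa_d$ so that, for every
unit vector $x$, the two $N\times N$ matrices with $(i,j)$ entries
\[
 \Big(\sum_b\Big|\sum_ax_a\kappa_c(ai,jb)\Big|^2\Big)^{1/2}
 \quad\text{and}\quad
 \Big(\sum_b\Big|\sum_ax_a\kappa_d(ai,bj)\Big|^2\Big)^{1/2}
\]
have operator norm at most $C_2'$.
\item[(iii)] Whenever $\|X\|,\|Y\|,\|Z\|_{\mathrm{hs}}\le1$, we have, summing over all
six indices,
\[
 \sum|\kappa(a_1b_1,a_2b_2,a_3b_3)|\,|X_{b_1a_2}Y_{b_2a_3}Z_{b_3a_1}|\le C_3'N^{3/2}.
\]
\item[(iv)] There are $\mu>0$ and sets $\cN(\alpha)\subset[N]^2$ with
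$|\cN(\alpha)|\le N^{1/2-\mu}$ such that any family $(W_\alpha)_{\alpha\in S}$ is
independent of the family of entries outside $\bigcup_{\alpha\in S}\cN(\alpha)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Fullness]\label{ass:full}
There is $c_{\mathrm{full}}>0$ such that
$N\,\E(\Tr WX)^2\ge c_{\mathrm{full}}\Tr X^2$ for all $X\in\cH$.
\end{assumption}

The hypotheses of \cite{EL26} are more restrictive. In place of (ii) they ask for
$|\kappa_c(ai,jb)|\le C_{b-a,j-i}$ and $|\kappa_d(ai,bj)|\le D_{b-a,j-i}$ with summable
arrays $C$ and $D$, indices being taken modulo $N$. This implies (ii) by Young's
convolution inequality. They also impose a symmetry between $\kappa_c$ and $\kappa_d$
if $\beta=1$, and a relation between real and imaginary parts if $\beta=2$. We need
neither. Conditions (ii) and (iii) are used only to quote the local law.

\begin{remark}[On condition (iv)]
In \cite{EHR25,EL26} this condition is phrased for one entry at a time, and its purpose
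is to truncate the cumulant expansion. That step factorizes expectations of several
entries, so independence has to be understood jointly, and we have written it out in
this way. Apart from the local law, we use (iv) only through the expansion in
Lemma~\ref{lem:cum}. The version of the expansion that \cite{EL26} takes from
\cite[Proposition 5.2]{EHR25} can be substituted for that lemma. Its remainder has the
same form, and the range of summation plays no role in our estimates.
\end{remark}

Put $\cS[X]\coloneqq\E WXW$. For $\Im z>0$ the matrix Dyson equation
\begin{equation}\label{eq:MDE}
 -M(z)^{-1}=z-A+\cS[M(z)]
\end{equation}
has exactly one solution with $\Im M(z)>0$ \cite{HRS07}. The function
$m(z)\coloneqq N^{-1}\Tr M(z)$ is the Stieltjes transform of a H\"older continuous
density $\rho$ \cite[Proposition 2.2]{AEK19}, the self-consistent density of states.

\begin{theorem}[Mesoscopic CLT in the bulk]\label{thm:main}
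Let $H$ satisfy Assumptions \ref{ass:mom}--\ref{ass:full}. Fix a real
$g\in C^2_{\mathrm c}(\R)$ and $\eps_0\in(0,1/2)$. Suppose that $\rho(E_0)\ge\eps_0$ and
$N^{-1+\eps_0}\le\eta_0\le N^{-\eps_0}$, and define $f$ and $V$ by \eqref{eq:f} and
\eqref{eq:V}. Then for all fixed $\lambda\in\R$ and $\eps>0$,
\begin{equation}\label{eq:main}
 \E\, e^{\ii\lambda(\Tr f(H)-\E\Tr f(H))}
 =e^{-\lambda^2V/2}+O\Big(N^\eps\big(\eta_0^{1/3}+(N\eta_0)^{-1/2}\big)\Big).
\end{equation}
In particular, $\Tr f(H)-\E\Tr f(H)$ converges in distribution to a centered Gaussian
variable of variance $V$.
\end{theorem}

The last assertion is the main theorem of \cite{EL26}.

\subsection{Related works}

Mesoscopic central limit theorems go back to Boutet de Monvel and Khorunzhy \cite{BK99}.
For Wigner matrices, all mesoscopic scales were reached by He and Knowles \cite{HK17};
see also Landon and Sosoe \cite{LS20}. Variance profiles were treated in
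\cite{LX21,LLS24,Ria25}, and matrices with a block structure of fixed size by Kr\"uger
and Nemish \cite{KN}. Like \cite{EL26} and several of these papers, we derive a
differential equation for the characteristic function, following Lytova and Pastur
\cite{LP09} and Shcherbina \cite{Shc11}. Our equation, however, is in the interpolation
parameter and not in $\lambda$.

The mechanism behind our proof is known. Duits and Johansson \cite{DJ18} found that
Dyson Brownian motion produces the universal fluctuation on scale $\eta_0$ after a time
$t\gg\eta_0$; see also \cite{LSY19}. Huang and Landon \cite{HL19} proved this by
following the Stieltjes transform along characteristics. The work closest to ours is
that of Landon, Lopatto and Sosoe \cite{LLS24} on Wigner-type matrices. They use
characteristics to split a mesoscopic statistic of a Gaussian divisible matrix into a
Gaussian variable and a statistic on a larger scale, and they study the latter through
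a two-body stability operator. Combining a characteristic flow with a comparison step
that removes the Gaussian component is the ``zigzag'' strategy, used for a mesoscopic
CLT in \cite{CES24} and for correlated matrices in \cite{EHR25}. The use of fullness to
extract a GOE or GUE component is taken from \cite{EKS19,EHR25}, and an approximate
backward heat flow appears, in a different form, in \cite{EPRSY10}.

What we add is the observation that for the theorem of \cite{EL26} these ideas make all
two-body analysis unnecessary, and an implementation in which the flow and the
comparison are one explicit interpolation with straight characteristics.

\subsection{Organization}

Section~\ref{sec:main} sets up the interpolation and deduces Theorem~\ref{thm:main} from
Propositions \ref{prop:ode} and~\ref{prop:ends}. After the preliminaries of
Section~\ref{sec:prelim}, these are proved in Sections \ref{sec:ode}
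and~\ref{sec:ends}.

\subsection{Notation}

For a matrix $X$ we write $\langle X\rangle=N^{-1}\Tr X$,
$\|X\|_{\mathrm{hs}}^2=\langle X^*X\rangle$, $\|X\|_{\max}=\max_{i,j}|X_{ij}|$ and
$\Im X=(X-X^*)/2\ii$. The operator norm is $\|X\|$. The Fourier transform is
$\widehat h(k)=\int h(x)e^{\ii kx}\dd x$. For a random variable $Y$ we put
$Y^\circ=Y-\E Y$. Constants, including those implicit in $O(\cdot)$, $\lesssim$ and
$\sim$, may depend on the model parameters, $g$, $\eps_0$ and $\lambda$, and $N$ is
assumed to be large.

For deterministic $y>0$ we write $Y\prec y$, or $Y=O_\prec(y)$, if
$(\E|Y|^p)^{1/p}\le C_{p,\eps}N^\eps y$ for all $p\ge1$ and $\eps>0$, uniformly in all
indices, times and spectral parameters. If $Y/y$ is bounded by a power of $N$, this is
the usual stochastic domination. By the H\"older and Minkowski inequalities, such
bounds can be multiplied, summed and integrated, and they survive a maximum over
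polynomially many variables. If $Y-c\prec y$ with $c$ deterministic, then
$Y^\circ\prec y$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $U$ be a GOE ($\beta=1$) or GUE ($\beta=2$) matrix, so that
\begin{equation}\label{eq:U}
 \E(\Tr UX)^2=\frac{2}{\beta N}\Tr X^2\quad(X\in\cH),\qquad
 \cS_U[Y]\coloneqq\E UYU=\langle Y\rangle+\frac{2-\beta}{N}Y^{\mathsf T}.
\end{equation}
Put $K\coloneqq2/c_{\mathrm{full}}$. By fullness, the quadratic form
$K\,\E(\Tr WX)^2-\E(\Tr UX)^2$ is nonnegative on $\cH$. It therefore equals
$\E(\Tr\Gamma X)^2$ for a centered Gaussian matrix $\Gamma\in\cH$, which we take
independent of $W$. Define
\begin{equation}\label{eq:Ht}
 H_t\coloneqq A+\sqrt{1-Kt}\;W+\sqrt t\;\Gamma,\qquad 0\le t\le\frac1{2K}.
\end{equation}
Then $H_0=H$, and the covariance of $H_t$ is that of $W$ minus $t$ times that of $U$.

We use the parameters
\[
 \eta\coloneqq(\eta_0/N)^{1/2},\qquad T\coloneqq\eta_0^{2/3},\qquad
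 \delta\coloneqq T+(N\eta)^{-1}=\eta_0^{2/3}+(N\eta_0)^{-1/2},
\]
which satisfy $N^{-1+\eps_0/2}\le\eta\le\eta_0\le T\le N^{-2\eps_0/3}$. By
Lemma~\ref{lem:path} below, the limit $\fm\coloneqq m(E_0+\ii0)$ exists and is bounded,
and $\Im\fm=\pi\rho(E_0)\sim1$. For $0\le t\le T$ set
\[
 z_t(x)\coloneqq x+\ii\eta+t\fm,\qquad
 \eta_t\coloneqq\Im z_t(x)=\eta+t\Im\fm\sim\eta+t .
\]
The function $\varphi\coloneqq f+\ii\eta f'\in C^1_{\mathrm c}(\R)$ satisfies
\begin{equation}\label{eq:phi}
 \|\varphi\|_{L^1}\lesssim\eta_0,\qquad\|\varphi'\|_{L^1}\lesssim1 .
\end{equation}
The moving statistic and its characteristic function are
\begin{equation}\label{eq:Z}
 Z_t(X)\coloneqq\frac1\pi\Im\int_\R\varphi(x)\Tr\big(X-z_t(x)\big)^{-1}\dd x,\qquad
 \psi(t)\coloneqq\E\,e^{\ii\lambda Z_t(H_t)^\circ}.
\end{equation}
Finally, let
\begin{equation}\label{eq:q}
 q(t)\coloneqq\frac{2\Im\fm}{\beta\pi^2}\int_0^\infty
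 e^{-2k\eta_t}\,|\widehat{\varphi'}(k)|^2\dd k\ \ge0 .
\end{equation}

\begin{proposition}[Differential equation]\label{prop:ode}
The function $\psi$ is continuous on $[0,T]$ and continuously differentiable on
$(0,T]$, where
\[
 \psi'(t)=\frac{\lambda^2}{2}q(t)\psi(t)
 +O_\prec\Big(\frac{\delta}{\eta_t}+\frac1{\sqrt{\eta_t}}\Big).
\]
\end{proposition}

\begin{proposition}[Endpoints and variance]\label{prop:ends}
We have
\[
 \big(Z_0(H)-\Tr f(H)\big)^\circ\prec\frac{\eta}{\eta_0},\qquad
 Z_T(H_T)^\circ\prec\frac{\eta_0}{T},\qquad
 \int_0^Tq(t)\dd t=V+O\Big(\frac{\eta}{\eta_0}+\frac{\eta_0^2}{T^2}\Big).
\]
\end{proposition}

To deduce the theorem, put $v(t)\coloneqq\int_0^tq\ge0$ and integrate the derivative of
$\psi(t)e^{-\lambda^2v(t)/2}$. Proposition~\ref{prop:ode} gives
\[
 \psi(0)-\psi(T)e^{-\lambda^2v(T)/2}
 \prec\int_0^T\Big(\frac{\delta}{\eta_t}+\frac1{\sqrt{\eta_t}}\Big)\dd t
 \lesssim\delta\log N+\sqrt T .
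\]
By Proposition~\ref{prop:ends}, we may replace $\psi(0)$ by the left side of
\eqref{eq:main}, $\psi(T)$ by $1$ and $v(T)$ by $V$, with a total error
$O_\prec(\eta/\eta_0+\eta_0/T)$. Since $\sqrt T=\eta_0/T=\eta_0^{1/3}$ and
$\eta/\eta_0=(N\eta_0)^{-1/2}$, this proves \eqref{eq:main}. Convergence in distribution
follows from L\'evy's continuity theorem. \qed

\section{Preliminaries}\label{sec:prelim}

We first state the two results that we quote. Under our assumptions $\cS$ is flat,
meaning that $c\langle X\rangle\le\cS[X]\le C\langle X\rangle$ for $X\ge0$. Indeed,
$u^*\cS[vv^*]u=\E|u^*Wv|^2\sim1/N$ for unit vectors $u,v$. The upper bound is
Assumption~\ref{ass:cor}(i). The lower bound is fullness, since
$u^*Wv=\Tr WX_1+\ii\Tr WX_2$ for some $X_1,X_2\in\cH$ with $\Tr X_1^2+\Tr X_2^2\ge1/2$.

\begin{lemma}[One-body bounds, {\cite[Propositions 3.5 and 4.1]{AEK20}}]\label{lem:MDE}
Suppose that $\|A\|\le C_A$ and that $\cS$ is flat. For $\Im z>0$ put $M=M(z)$ and
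$\sigma\coloneqq\Im m(z)+\operatorname{dist}(z,\supp\rho)$. The operator
$\mathcal B[X]\coloneqq X-M\cS[X]M$ is invertible, and for a universal constant $C$,
\[
 \|M\|\lesssim\sigma^{-1},\qquad
 \|\mathcal B^{-1}\|_{\mathrm{hs}\to\mathrm{hs}}\lesssim1+\sigma^{-C}.
\]
The implicit constants depend only on $C_A$ and the flatness constants.
\end{lemma}

\begin{theorem}[Single-resolvent local law, {\cite[Theorem 2.8]{EHR25}}]\label{thm:LL}
Let $H$ satisfy Assumptions \ref{ass:mom}--\ref{ass:full} and fix $\eps>0$. If
$\rho(\Re z)\ge\eps$ and $N^{-1+\eps}\le\Im z\le1$, then $G(z)\coloneqq(H-z)^{-1}$
satisfies
\begin{equation}\label{eq:LL}
 G_{ij}(z)-M_{ij}(z)\prec\frac1{\sqrt{N\Im z}},\qquad
 \langle G(z)\rangle-m(z)\prec\frac1{N\Im z},
\end{equation}
uniformly over all matrices with the same model parameters.
\end{theorem}

In \cite{EHR25} the theorem is stated at energies near which $M$ is bounded. Bulk
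energies have this property by Lemma~\ref{lem:MDE} and the H\"older continuity of
$\rho$, and the fluctuation scale there is of order $1/N$.

Let $M_t$, $m_t$ and $\rho_t$ be the analogues of $M$, $m$ and $\rho$ for $H_t$, whose
self-energy operator is $\cS_t=\cS-t\cS_U$. The next lemma follows by differentiating
\eqref{eq:MDE} in its data, as in \cite[Section 4]{AEK20}.

\begin{lemma}[Local law along the path]\label{lem:path}
The limit $\fm=m(E_0+\ii0)$ exists and $|\fm|\lesssim1$. There is a constant $c>0$ such
that, for $t\ge0$ and $\Im z>0$ with $t+|z-E_0|\le c$,
\begin{equation}\label{eq:Lip}
 \|M_t(z)\|\lesssim1,\qquad|m_t(z)-\fm|\lesssim t+|z-E_0| .
\end{equation}
If in addition $\Im z\ge N^{-1+\eps}$ for a fixed $\eps>0$, then \eqref{eq:LL} holds for
$H_t$, $M_t$ and $m_t$.
\end{lemma}

\begin{proof}
We first check that the $H_t$ satisfy Assumptions \ref{ass:mom}--\ref{ass:full} with
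common model parameters. The moment bounds are clear, and fullness holds with constant
$(1-Kt)c_{\mathrm{full}}\ge c_{\mathrm{full}}/2$. The normalized cumulants of order
$k\ge3$ are $(1-Kt)^{k/2}\kappa$, and the second one is $\kappa-t\kappa_U$. Here
$\kappa_U(ai,bj)$ is a bounded linear combination of $\delta_{ab}\delta_{ij}$ and
$\delta_{aj}\delta_{ib}$, so (i)--(iii) persist. Fullness forces $\cN(ij)$ to contain
$ij$ and $ji$. Hence $\Gamma_\alpha$ and $\Gamma_{\alpha'}$ are uncorrelated for
$\alpha'\notin\cN(\alpha)$. Being Gaussian, $\Gamma$ satisfies (iv) with the same sets,
and therefore so does $H_t$.

Lemma~\ref{lem:MDE} thus applies to $\cS_t$; let $\mathcal B_t$ be the corresponding
operator. By the implicit function theorem and the uniqueness of the solution of
\eqref{eq:MDE}, $M_t(z)$ is continuously differentiable in $(t,z)$ for $\Im z>0$, with
\[
 \mathcal B_t[\partial_zM_t]=M_t^2,\qquad
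 \mathcal B_t[\partial_tM_t]=-M_t\,\cS_U[M_t]\,M_t .
\]
Consequently $\|M_t\|+|\partial_zm_t|+|\partial_tm_t|\le C_*$, for a constant $C_*$,
wherever $\Im m_t(z)\ge\eps_0$. Take $c\le\min\{1,1/(2K),\eps_0/(2C_*)\}$, and choose
$y\in(0,c)$ so small that $\Im m(E_0+\ii y)\ge3\eps_0$. On the segment from
$(0,E_0+\ii y)$ to any $(t,z)$ as in the statement, $m_t$ changes by at most
$2cC_*\le\eps_0$ as long as its imaginary part stays above $\eps_0$. By continuity,
$\Im m_t(z)\ge\eps_0$ on the whole convex set of such $(t,z)$. So $m_t(z)$ is bounded and
Lipschitz there, which gives the existence of $\fm$ and \eqref{eq:Lip}. Moreover
$\rho_t(\Re z)\ge\eps_0/\pi$, so Theorem~\ref{thm:LL} applies.
\end{proof}

We also need the multivariate cumulant expansion; see \cite{EKS19,EHR25}. We include a
proof, which uses the repeated decoupling familiar from Stein's method for locally
dependent variables \cite{RR03}. For a vector $w$ and a set of indices $J$, let
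$w^{J,\theta}$ be $w$ with the coordinates in $J$ multiplied by $\theta$. For
$\bb=(b_1,\dots,b_k)$ write $w_{\bb}=w_{b_1}\cdots w_{b_k}$ and
$\partial_{\bb}=\partial_{b_1}\cdots\partial_{b_k}$.

\begin{lemma}[Cumulant expansion]\label{lem:cum}
Let $(w_a)_{a\in\cI}$ be a finite family of real random variables with joint cumulants
$\kappa$ and with $\E|w_a|^p\le\nu_p$ for all $p$. Suppose that it has the independence
property of Assumption~\ref{ass:cor}(iv), with sets $\cN(a)$ of size at most $d$. If
$L\ge1$ and $\Phi$ is smooth, with all derivatives of polynomial growth, then
\begin{equation}\label{eq:cum}
 \E\,w_a\Phi(w)=\sum_{k=0}^{L-1}\frac1{k!}\sum_{\bb\in\cI^k}
 \kappa(a,\bb)\,\E\,\partial_{\bb}\Phi(w)
 +O\Big(d^L\sup\big(\E|\partial_{\bb}\Phi(w^{J,\theta})|^2\big)^{1/2}\Big).
\end{equation}
The supremum is over $\bb\in\cI^L$, $|J|\le Ld$ and $\theta\in[0,1]$, and the implicit
constant depends only on $L$ and the $\nu_p$.
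\end{lemma}

\begin{proof}
Let $\Psi$ be a derivative of $\Phi$ of order $k<L$, let $\ba$ be a tuple of at most
$k+1$ indices, and let $J$ be the union of their neighborhoods. Since $w_{\ba}$ is
independent of $w^{J,0}$,
\[
 \E\,w_{\ba}\Psi(w)=\E w_{\ba}\;\E\Psi(w)
 +\E\Big[(w_{\ba})^\circ\big(\Psi(w)-\Psi(w^{J,0})\big)\Big].
\]
Taylor's formula at $w$, with $r=L-k$, gives
\[
 \Psi(w)-\Psi(w^{J,0})
 =\sum_{j=1}^{r-1}\frac{(-1)^{j-1}}{j!}\sum_{\bb\in J^j}w_{\bb}\,\partial_{\bb}\Psi(w)
 +\frac{(-1)^{r-1}}{(r-1)!}\sum_{\bb\in J^r}\int_0^1
 \theta^{r-1}w_{\bb}\,\partial_{\bb}\Psi(w^{J,\theta})\dd\theta .
\]
The first sum produces the expectations $\E\,w_{\ba}w_{\bb}\partial_{\bb}\Psi(w)$ and
$\E\,w_{\bb}\partial_{\bb}\Psi(w)$. They have the form we started from, with $k$
increased by $j\ge1$. Start with $\E\,w_a\Phi(w)$ and repeat this step until none of
them is left, which takes at most $L$ rounds. Each derivative brings a sum over at most
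$Ld$ indices, so there are $O(d^L)$ remainder terms. Bounding them by the
Cauchy--Schwarz inequality, we obtain \eqref{eq:cum} with some coefficients $c(\bb)$ in
place of $\kappa(a,\bb)/k!$. These do not depend on $\Phi$, and we may take them
symmetric in $\bb$.

If $\Phi$ is a polynomial of degree less than $L$, the remainder vanishes. For such
$\Phi$, formula \eqref{eq:cum} also holds exactly with the coefficients
$\kappa(a,\bb)/k!$, by the relation between moments and cumulants. Testing the two
identities on monomials of degree $0,1,\dots,L-1$ in turn shows that the coefficients
agree.
\end{proof}

\section{Proof of Proposition \ref{prop:ode}}\label{sec:ode}

We treat both symmetry classes at once by working in real coordinates. Let
$(B_a)_{a\in\cI}$ be the basis of $\cH$ whose coordinates are the real and imaginary
parts of the entries on and above the diagonal. Thus $|\cI|\le N^2$, and each $B_a$ has
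at most two nonzero entries, of modulus one. Write $\sqrt NW=\sum_aw_aB_a$, and let
$\partial_a$ be the derivative in the direction $B_a$. From now on $\kappa$ denotes the
cumulants of the $w_a$. Testing the matrix in Assumption~\ref{ass:cor}(i) against a
constant vector gives, for any vector $u$ with nonnegative entries,
\begin{equation}\label{eq:sum}
 \sum_{\ba\in\cI^k}|\kappa(\ba)|\,u_{a_1}\lesssim N\|u\|,
 \qquad\text{and in particular}\qquad
 \sum_{\ba\in\cI^k}|\kappa(\ba)|\lesssim N^2 .
\end{equation}
Lemma~\ref{lem:cum} applies to $w$ with $d=2N^{1/2-\mu}$. Fix an integer
$L\ge3+2/\mu$, and let $H_t^{J,\theta}$ be the matrix \eqref{eq:Ht} with $w$ replaced by
$w^{J,\theta}$, where $|J|\le Ld$ and $\theta\in[0,1]$. In this section
$G(z)\coloneqq(H_t-z)^{-1}$.

Let $\Lambda_t$ be the image under $z_t$ of the convex hull of $\supp f$. It is a
horizontal segment at height $\eta_t$. In its $\eta_t/2$-neighborhood we have
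$|z-E_0|\lesssim T$ and $\Im z\sim\eta_t$, so Lemma~\ref{lem:path} applies there.

For fixed $N$, the function $Z_t(X)$ is smooth and bounded together with all its
derivatives. Integration by parts in \eqref{eq:Z} gives
\begin{equation}\label{eq:log}
 Z_t(X)=\frac1\pi\Im\int_\R\varphi'(x)\Tr\log\big(X-z_t(x)\big)\dd x,
\end{equation}
with the principal branch of the logarithm. Since $\|\varphi'\|_{L^1}\lesssim1$, bounds
on derivatives of $\Tr\log(X-z)$ for $z\in\Lambda_t$ pass directly to $Z_t$.

\subsection{Differentiation along the path}

\begin{lemma}\label{lem:der}
For each fixed $k\ge1$ and all $\ba\in\cI^k$,
\[
 \partial_{\ba}Z_t(H_t^{J,\theta})\prec1,\qquad
 \big(\partial_{\ba}Z_t(H_t)\big)^\circ\prec\frac1{\sqrt{N\eta_t}},\qquad
 \sum_{a\in\cI}\E|\partial_aZ_t(H_t)|^2\prec\frac N{\eta_t}.
\]
\end{lemma}

\begin{proof}
The derivative $\partial_{\ba}\Tr\log(X-z)$ is a sum of $O(1)$ products of $k$ entries
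of $(X-z)^{-1}$, with coefficients of modulus one. For $z\in\Lambda_t$, each entry of
$G(z)$ is a bounded deterministic number plus $O_\prec((N\eta_t)^{-1/2})$. This gives
the second bound. The third follows from $\partial_a\Tr\log(H_t-z)=\Tr GB_a$ and
\[
 \sum_a|\Tr GB_a|^2\lesssim\Tr GG^*=\frac{N\Im\langle G\rangle}{\eta_t}
 \prec\frac N{\eta_t}.
\]
For the first bound it suffices to show that
$\widetilde G\coloneqq(H_t^{J,\theta}-z)^{-1}$ satisfies
$\|\widetilde G\|_{\max}\prec1$. The matrix $\Theta\coloneqq H_t-H_t^{J,\theta}$ has
$O(d)$ nonzero entries, each $O_\prec(N^{-1/2})$, so
$\|G\|_{\max}\sum_{i,j}|\Theta_{ij}|\prec N^{-\mu}$. This product is at most $1/2$
outside an event whose probability is smaller than any power of $N$. When it is, the
identity $\widetilde G=G+G\Theta\widetilde G$ gives
$\|\widetilde G\|_{\max}\le2\|G\|_{\max}$. On the exceptional event we use
$\|\widetilde G\|\le\eta^{-1}\le N$.
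\end{proof}

For a function $F$ on $\cH$, let $\partial_UF$ be its derivative in the direction $U$,
and let $\E_U$ be the expectation over $U$ alone. Define
\[
 \Delta F\coloneqq\E_U\,\partial_U^2F=\frac1N\sum_{a,b}\kappa_U(a,b)\,\partial_{ab}F,
 \qquad
 \cT[F]\coloneqq-\frac{K\sqrt{1-Kt}}{4N^{3/2}}\sum_{a,b,c}
 \kappa(a,b,c)\,\E\,\partial_{abc}F(H_t).
\]
Put $e_t(X)\coloneqq\exp\big(\ii\lambda(Z_t(X)-\E Z_t(H_t))\big)$, so that
$\psi(t)=\E\,e_t(H_t)$. By dominated convergence, $\E Z_t(H_t)$ and $\psi(t)$ are
continuous on $[0,T]$ and continuously differentiable on $(0,T]$.

\begin{lemma}[Approximate backward heat equation]\label{lem:heat}
For $F_t=Z_t$ and for $F_t=e_t$, and for $0<t\le T$,
\[
 \frac{\mathrm d}{\mathrm dt}\E F_t(H_t)
 =\E\big[(\partial_t-\tfrac12\Delta)F_t(H_t)\big]+\cT[F_t]+O_\prec(1).
\]
\end{lemma}

\begin{proof}
Write $\sqrt N\Gamma=\sum_a\gamma_aB_a$, so that
$\E\gamma_a\gamma_b=K\kappa(a,b)-\kappa_U(a,b)$. With all functions evaluated at $H_t$,
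the derivative equals
\[
 \E\,\partial_tF_t+\frac1{2\sqrt{tN}}\sum_a\E\,\gamma_a\partial_aF_t
 -\frac{K}{2\sqrt{(1-Kt)N}}\sum_a\E\,w_a\partial_aF_t .
\]
By Gaussian integration by parts, the second term is
$\frac1{2N}\sum_{a,b}(K\kappa-\kappa_U)(a,b)\,\E\,\partial_{ab}F_t$. To the third term we
apply Lemma~\ref{lem:cum}, taking for $\Phi(w)$ the average of $\partial_aF_t(H_t)$ over
$\Gamma$. By Lemma~\ref{lem:der} and the chain rule, all derivatives of $F_t$ of a fixed
positive order are $O_\prec(1)$ at $H_t^{J,\theta}$. Hence the third term equals
\[
 -\frac K2\sum_{k=2}^{L}\frac{(1-Kt)^{k/2-1}}{(k-1)!\,N^{k/2}}
 \sum_{\ba\in\cI^k}\kappa(\ba)\,\E\,\partial_{\ba}F_t
 +O_\prec\big(N^2N^{-(L+1)/2}d^L\big).
\]
The remainder is $O_\prec(N^{3/2-\mu L})=O_\prec(1)$. The term $k=2$ cancels the part
$K\kappa$ of the Gaussian term and leaves $-\frac12\E\Delta F_t$. The term $k=3$ is
$\cT[F_t]$. The terms $k\ge4$ are $O_\prec(N^{2-k/2})=O_\prec(1)$ by \eqref{eq:sum}.
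\end{proof}

Define the drift and the rate of variance by
\[
 D_t\coloneqq(\partial_t-\tfrac12\Delta)Z_t(H_t),\qquad
 Q_t\coloneqq\E_U\big(\partial_UZ_t(H_t)\big)^2 .
\]
At $H_t$ the chain rule gives
$(\partial_t-\frac12\Delta)e_t
=\big(\ii\lambda D_t-\ii\lambda\frac{\mathrm d}{\mathrm dt}\E Z_t(H_t)
+\frac{\lambda^2}2Q_t\big)e_t$.
Applying Lemma~\ref{lem:heat} to both $e_t$ and $Z_t$, we obtain
\begin{equation}\label{eq:psi}
 \psi'(t)=\E\Big[\Big(\ii\lambda D_t^\circ+\frac{\lambda^2}2Q_t\Big)e_t(H_t)\Big]
 +\Big(\cT[e_t]-\ii\lambda\psi(t)\cT[Z_t]\Big)+O_\prec(1).
\end{equation}
Since $|e_t|=1$ and $\eta_t\le1$, Proposition~\ref{prop:ode} follows from
\eqref{eq:psi} and the next two lemmas.

\subsection{The second-order terms}

\begin{lemma}\label{lem:second}
We have $D_t^\circ\prec\delta/\eta_t$ and $Q_t-q(t)\prec\delta/\eta_t$.
\end{lemma}

\begin{proof}
Let $\xi(z)\coloneqq\langle G(z)\rangle-\fm$. In the $\eta_t/2$-neighborhood of
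$\Lambda_t$, Lemma~\ref{lem:path} shows that $\xi$ is the sum of the deterministic term
$m_t-\fm=O(T)$ and an error $O_\prec(1/(N\eta_t))$. Squaring this decomposition, and
using Cauchy's formula for the derivative, we get on $\Lambda_t$
\begin{equation}\label{eq:xi}
 \xi\prec\delta,\qquad N(\xi^2)^\circ\prec\frac\delta{\eta_t},\qquad
 \xi'=\langle G^2\rangle\prec\frac\delta{\eta_t}.
\end{equation}

\emph{The drift.} For $z=z_t(x)$ we have, at $X=H_t$,
\[
 \partial_t\Tr\log(X-z)=-\fm\Tr G,\qquad
 \partial_U^2\Tr\log(X-z)=-\Tr GUGU .
\]
Using \eqref{eq:U}, and $G^{\mathsf T}=G$ if $\beta=1$, we find
\begin{align*}
 (\partial_t-\tfrac12\Delta)\Tr\log(X-z)
 &=-N\fm\langle G\rangle+\frac N2\langle G\rangle^2+\frac{2-\beta}2\langle G^2\rangle\\
 &=\frac N2\xi^2+\frac{2-\beta}2\xi'-\frac N2\fm^2 .
\end{align*}
The last term is deterministic, so \eqref{eq:log} and \eqref{eq:xi} give the first
claim.

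\emph{The variance.} Put $R\coloneqq\int\varphi'(x)G(z_t(x))\dd x$. By \eqref{eq:log},
$\partial_UZ_t(H_t)=\pi^{-1}\Tr(U\Im R)$, and $\Im R\in\cH$. Hence \eqref{eq:U} gives
\[
 Q_t=\frac2{\beta\pi^2}\big\langle(\Im R)^2\big\rangle
 =\frac1{\beta\pi^2}\big(\langle RR^*\rangle-\Re\langle R^2\rangle\big).
\]
For $z=z_t(x)$ and $\zeta=z_t(y)$ in $\Lambda_t$, the resolvent identity and
\eqref{eq:xi} yield
\begin{align*}
 \langle G(z)G(\zeta)\rangle
 &=\int_0^1\xi'\big(\zeta+s(z-\zeta)\big)\dd s=O_\prec\Big(\frac\delta{\eta_t}\Big),\\
 \langle G(z)G(\zeta)^*\rangle
 &=\frac{2\ii\Im\fm+\xi(z)-\overline{\xi(\zeta)}}{x-y+2\ii\eta_t}
 =2\Im\fm\int_0^\infty e^{\ii k(x-y)-2k\eta_t}\dd k+O_\prec\Big(\frac\delta{\eta_t}\Big).
\end{align*}
Integrate the first line against $\varphi'(x)\varphi'(y)$ and the second against
$\varphi'(x)\overline{\varphi'(y)}$. By \eqref{eq:phi} and \eqref{eq:q}, this gives
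$Q_t=q(t)+O_\prec(\delta/\eta_t)$.
\end{proof}

\subsection{The third-order terms}

\begin{lemma}\label{lem:third}
We have $\cT[e_t]-\ii\lambda\psi(t)\cT[Z_t]\prec\eta_t^{-1/2}$.
\end{lemma}

\begin{proof}
All functions are evaluated at $H_t$. By the chain rule,
$\partial_{abc}e_t=(\ii\lambda\,\partial_{abc}Z_t+Y_{abc})e_t$, where
\[
 Y_{abc}=-\lambda^2\big(\partial_aZ_t\,\partial_{bc}Z_t+\partial_bZ_t\,\partial_{ac}Z_t
 +\partial_cZ_t\,\partial_{ab}Z_t\big)
 -\ii\lambda^3\,\partial_aZ_t\,\partial_bZ_t\,\partial_cZ_t .
\]
Every term of $Y_{abc}$ contains a first derivative. Put
$u_a\coloneqq(N\eta_t)^{-1/2}+(\E|\partial_aZ_t|^2)^{1/2}$. Lemma~\ref{lem:der} gives
$\|u\|\prec(N/\eta_t)^{1/2}$ and, together with the Cauchy--Schwarz inequality,
\[
 \E\,\partial_{abc}e_t-\ii\lambda\psi(t)\,\E\,\partial_{abc}Z_t
 =\E\Big[\big(\ii\lambda(\partial_{abc}Z_t)^\circ+Y_{abc}\big)e_t\Big]
 \prec u_a+u_b+u_c .
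\]
By \eqref{eq:sum} and the symmetry of $\kappa$, the quantity in the lemma is
$O_\prec(N^{-3/2}N\|u\|)=O_\prec(\eta_t^{-1/2})$.
\end{proof}

The proof of Proposition~\ref{prop:ode} is complete. \qed

\section{Proof of Proposition \ref{prop:ends}}\label{sec:ends}

\emph{The initial time.} Let $G(z)=(H-z)^{-1}$. We use the Helffer--Sj\"ostrand formula
with a sharp cutoff. Since $\partial_yG(x+\ii y)=\ii\,\partial_xG(x+\ii y)$, integration
by parts in $x$ gives
\[
 \frac{\mathrm d}{\mathrm dy}\int\big(f(x)+\ii yf'(x)\big)\Tr G(x+\ii y)\dd x
 =y\int f''(x)\Tr G(x+\ii y)\dd x .
\]
The imaginary part of the integral on the left equals $\pi Z_0(H)$ at $y=\eta$. As
$y\downarrow0$ it tends to $\pi\Tr f(H)$, because the term with $f$ is a Poisson
integral and the term with $f'$ is $O(y\log(1/y))$ for fixed $N$. Therefore
\begin{equation}\label{eq:HS}
 Z_0(H)-\Tr f(H)=\frac1\pi\int_0^\eta\!\int f''(x)\,h(x,y)\dd x\dd y,\qquad
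 h(x,y)\coloneqq y\Im\Tr G(x+\ii y).
\end{equation}
Let $x\in\supp f$, fix a small $\eps>0$, and put $y_0=N^{-1+\eps}$. For
$y_0\le y\le\eta$, Lemma~\ref{lem:path} gives $h(x,y)^\circ\prec1$. For $y<y_0$ we use
that $h$ increases in $y$, so that $0\le h(x,y)\le h(x,y_0)\prec N^\eps$. Since $\eps$ is
arbitrary, $h(x,y)^\circ\prec1$ for all $0<y\le\eta$. As
$\|f''\|_{L^1}\lesssim1/\eta_0$, the first claim follows from \eqref{eq:HS}.

\medskip\noindent
\emph{The final time.} By Lemma~\ref{lem:path},
$(\Tr(H_T-z)^{-1})^\circ\prec1/\eta_T$ for $z\in\Lambda_T$. Hence \eqref{eq:Z} and
\eqref{eq:phi} give $Z_T(H_T)^\circ\prec\|\varphi\|_{L^1}/\eta_T\lesssim\eta_0/T$.

\medskip\noindent
\emph{The variance.} We have
$|\widehat{\varphi'}(k)|=k(1+\eta k)\,\eta_0|\widehat g(\eta_0k)|$ for $k\ge0$, and
\[
 \int_0^T2\Im\fm\;e^{-2k\eta_t}\dd t=\frac{e^{-2k\eta}-e^{-2k\eta_T}}{k}.
\]
Put $s\coloneqq\eta/\eta_0\le1$ and $S\coloneqq\eta_T/\eta_0\sim T/\eta_0$. After
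rescaling $k$,
\[
 \int_0^Tq(t)\dd t=\frac1{\beta\pi^2}\int_0^\infty
 k(1+sk)^2\big(e^{-2sk}-e^{-2Sk}\big)|\widehat g(k)|^2\dd k .
\]
The term with $e^{-2Sk}$ is $O(S^{-2})$, because $\widehat g$ is bounded and $s\le S$.
In the other term, $(1+sk)^2e^{-2sk}=1+O(sk)$ uniformly in $k\ge0$, and
$\int k^2|\widehat g(k)|^2\dd k<\infty$. Thus
\[
 \int_0^Tq(t)\dd t=\frac1{\beta\pi^2}\int_0^\infty k|\widehat g(k)|^2\dd k+O(s+S^{-2}).
\]
The main term is $V$, since by Plancherel's theorem
\[
 \|g\|_{\dot H^{1/2}}^2
 =\frac1{2\pi}\int_\R|\widehat g(k)|^2\int_\R\frac{|e^{\ii kr}-1|^2}{r^2}\dd r\dd k
 =2\int_0^\infty k|\widehat g(k)|^2\dd k .
\]
This proves Proposition~\ref{prop:ends}. \qed

\end{document}
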